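\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Sharp Ancilla Tradeoffs in Learning Mixed Unitary Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider learning the weights of a mixture of $r$ known unitaries on $\C^D$ to mean-square error $\varepsilon^2$, using an ancilla of dimension $A$. The learner may concatenate channel uses, measure between them, adapt, and keep the ancilla coherent throughout. Let $d=DA$. We prove that every family of unitaries requires $\Omega(r/(d\varepsilon^2))$ uses whenever $\varepsilon\le1/(16\sqrt r)$. Tu and Jiang had obtained $\Omega(r/(kd\varepsilon^2))$, as $\varepsilon\to0$, for nonadaptive protocols with $k$ concatenations. The new bound is attained by Pauli operators, but in general not by random unitaries. For Haar-random unitaries and $A\le D$ we show that the sample complexity is
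\[
\Theta\!\left(\Big(1+\frac{r^2}{r+d^2}\Big)\frac1{\varepsilon^2}\right)
\]
for every $r\le D^3$, and for every $r$ up to a constant times $D^4$ if $A\le\sqrt D$. Hence for $d\le r\le D^2$ the overhead caused by a small ancilla is $(r/d)^2$ for a random channel, against $r/d$ for a Pauli channel.
\end{abstract}

\tableofcontents

\section{Introduction}

A quantum computer can help an experimenter learn about a physical process. It can entangle the probe with an ancilla, send the probe through the process many times, and carry quantum information from one use to the next. Each of these abilities is costly, so one would like to know how many samples each of them saves.

The best understood example is the Pauli channel. Estimating its eigenvalues takes few samples with a large ancilla and exponentially many with a small one~\cite{czsj}, and exponential query lower bounds survive concatenation~\cite{chengong}. Tu and Jiang~\cite{tujiang} extended the question to the \emph{mixed unitary channel}
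\begin{equation}
\Lambda_\theta(\rho)=\sum_{a=1}^r\theta_aU_a\rho U_a^\dagger ,
\end{equation}
where $U_1,\dots,U_r$ are given unitaries on $\C^D$ and the probability vector $\theta$ is to be estimated. They treated nonadaptive protocols that measure each probe once, after at most $k$ channel uses. If probe and ancilla have total dimension $d$, they showed that mean-square error $\varepsilon^2$ costs $\Omega(r/(kd\varepsilon^2))$ uses as $\varepsilon\to0$. They also gave an $O(1/\varepsilon^2)$ protocol for Haar-random unitaries in the case $r=d=D^2$.

This leaves two questions. The lower bound weakens as $k$ grows, so it does not exclude that concatenation can replace the ancilla. The two bounds also meet only when $r/d$ is constant, so they do not tell us how the cost grows when the ancilla is too small.

Our first result (Theorem~\ref{th:lower}) removes $k$ and the restrictions on the protocol. For every family of unitaries, every adaptive protocol needs
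\begin{equation}\label{eq:intro1}
N\ge\frac1{72\,\varepsilon^2}\max\Big\{1,\frac r{\min\{d,D^2\}}\Big\}
\end{equation}
uses, for all $\varepsilon\le1/(16\sqrt r)$. Any set of distinct Pauli operators attains this bound up to a constant.

Our second result (Theorem~\ref{th:main}) determines the cost for Haar-random unitaries against the same class of protocols. With ancilla dimension $A\le D$ and $d=DA$, it is
\begin{equation}\label{eq:intro2}
N=\frac1{\varepsilon^2}\times
\begin{cases}
\Theta(1), & r\le d,\\
\Theta(r^2/d^2), & d\le r\le d^2,\\
\Theta(r), & d^2\le r .
\end{cases}
\end{equation}
This holds for all $r\le D^3$. If $A\le\sqrt D$, it holds for all $r\le c_0D^4$ with a universal $c_0>0$, which is within a constant factor of the largest rank at which $\theta$ can be identified. No logarithmic factors are lost. For example, take $r=D^2$ and no ancilla. The bound of~\cite{tujiang} is $D/(k\varepsilon^2)$, the Pauli channel costs $\Theta(D/\varepsilon^2)$, and a random channel costs $\Theta(D^2/\varepsilon^2)$. Both results also hold for $\ell_1$ error $\eta$ with constant success probability, with $r/\eta^2$ in place of $1/\varepsilon^2$ and other constants.

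As in~\cite{tujiang}, we bound the trace of the Fisher information matrix and apply the van Trees inequality~\cite{gilllevit}. This route goes back to Gill and Massar~\cite{gillmassar}, and has recently been used for adaptive state tomography~\cite{nayakzhou}. Kwon, Lie and Jiang~\cite{klj} relate Fisher information to sample complexity in the small-error limit, with applications to Pauli channels. The chain rule of Katariya and Wilde~\cite{kw} covers sequential protocols, but it allows an arbitrary ancilla and so gives no tradeoff in $A$. The optimal bounds for incoherent process tomography in~\cite{bgm} allow adaptivity, but no quantum memory between uses.

The closest work in method is that of Tao and Shen~\cite{ts1,ts2}, who prove lower bounds for estimating observables of a \emph{state} with a persistent $K$-dimensional memory. Their backward induction in~\cite{ts1} charges each copy a rank-$K$ response, plus a correction for $2K-2$ directions supplied by the memory. Lemmas~\ref{lm:budget} and~\ref{lm:oneuse} below are in the same spirit. The lower bound in \eqref{eq:intro2} rests on two further steps. First, a random channel can be treated as erasing the probe with constant probability, even when this is not a physical decomposition of the channel. Second, apart from at most $A^2$ directions per use, the contributions of different uses to the score are orthogonal \emph{on every transcript}. This lets us charge each use only for what a single measurement can extract.

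After fixing notation, we define the protocols and their Fisher information, prove the general lower bound, and then turn to random channels.

\section{Notation}

\begin{itemize}
\item $D\ge2$: dimension of the channel (written $d_\Lambda$ in~\cite{tujiang}). $r\ge2$: number of unitaries.
\item $A$: ancilla dimension. We put $d=DA$ and $d_*=\min\{d,D^2\}$.
\item $U_a$ also denotes $U_a\otimes\Id$. We write $\cU_a(X)=U_aXU_a^\dagger$ and $\Lambda_\theta=\sum_a\theta_a\cU_a$.
\item $\cD(X)=\frac{\Id}D\otimes\Tr_{\rm sys}X=\E_U[UXU^\dagger]$, with $U$ Haar-random on $\C^D$. This map erases the system, and $\cD^\dagger=\cD$.
\item $u=\mathbf 1/r$: the uniform vector. $\Theta_0$: the probability vectors with all entries in $[\frac1{2r},\frac3{2r}]$.
\item $\cV=\{v\in\R^r:\sum_av_a=0\}$, and $\Delta_v=\sum_av_a\cU_a$ for $v\in\cV$.
\item $w(E,\rho)\in\R^r$: the vector with entries $\Tr[E\,\cU_a(\rho)]$, for Hermitian $E,\rho$. Its orthogonal projection onto $\cV$ is $\delta(E,\rho)$, so $\langle v,\delta(E,\rho)\rangle=\Tr[E\Delta_v(\rho)]$.
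\item $\Phi_s=s^{-1/2}\sum_{j\le s}|j\rangle|j\rangle\in\C^D\otimes\C^s$ for $s\le D$, and $\Omega_a=U_a\Phi_D$.
\item $\|\cdot\|$: Euclidean norm of a vector. $\|\cdot\|_2$ and $\|\cdot\|_{\rm op}$: Hilbert--Schmidt and operator norms of a matrix.
\item $N_2(\varepsilon)$: the least number of uses with which some protocol achieves $\E_\theta\|\hat\theta-\theta\|^2\le\varepsilon^2$ for all $\theta$.
\item $N_1(\eta)$: the least number of uses with which some protocol achieves $\|\hat\theta-\theta\|_1\le\eta$ with probability at least $2/3$ for all $\theta$.
\end{itemize}
The letters $c,C$ denote positive universal constants that may change from line to line.

\section{Main Results}

A protocol with ancilla dimension $A$ prepares a state on $\C^D\otimes\C^A$ and repeats two steps $N$ times. It applies $\Lambda_\theta$ to the first factor. It then applies an arbitrary quantum instrument to both factors, chosen according to all earlier outcomes. The estimate $\hat\theta$ is a function of the outcomes.

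Outcome sets are finite but arbitrarily large. Classical memory and the workspace inside an instrument are unlimited. The only constraint is that the quantum system kept aside \emph{while the channel acts} has dimension $A$. This includes the protocols of~\cite{tujiang} for every $k$.

\subsection{Definition of Fisher Information}

We describe a protocol by its tree of outcomes. For later use, we allow the channel to be replaced by any positive map.

\begin{definition}[Process]\label{def:process}
A process consists of a finite rooted forest with all leaves at depth $N$, and the following data on $d\times d$ matrices.
\begin{itemize}
\item Each root $h$ carries an operator $\rho_h\ge0$, and these have total trace one.
\item Each internal node $h$ carries a positive trace-preserving map $\Lambda_h$.
\item Each child $g$ of $h$ carries a completely positive map $\cM_g$. The sum of these maps over the children of $h$ preserves the trace.
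\end{itemize}
Set $\rho_g=\cM_g(\Lambda_h(\rho_h))$, and give the leaf $y$ probability $P(y)=\Tr\rho_y$.
\end{definition}

A protocol is a process in which every $\Lambda_h$ equals $\Lambda_\theta$ and the other data do not depend on $\theta$. Sums over $h$ run over internal nodes, so $\sum_h\Tr\rho_h=N$.

Write $h\prec y$ if $h$ is a proper ancestor of $y$. For a leaf $y\succ h$, let $E_{y,h}\ge0$ be the identity operator pulled back through the adjoints of all maps that follow $\Lambda_h$ on the path to $y$. Then
\begin{equation}\label{eq:P}
P(y)=\Tr[E_{y,h}\Lambda_h(\rho_h)]\qquad\text{for every }h\prec y .
\end{equation}

For a protocol, $P_\theta(y)$ is a polynomial in $\theta$ with nonnegative coefficients, so its support is constant inside the simplex. By the product rule, its gradient along $\cV$ is
\begin{equation}\label{eq:grad}
\nabla P_\theta(y)=\sum_{h\prec y}\delta(E_{y,h},\rho_h).
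\end{equation}
The Fisher information matrix of the whole transcript is
\begin{equation}
I(\theta)=\E\big[\nabla\log P_\theta(y)\,\nabla\log P_\theta(y)^\top\big].
\end{equation}

The $N$ terms in \eqref{eq:grad} can be correlated, so $I(\theta)$ is not a sum over uses. The next lemma replaces additivity. It divides the second moment of any statistic among the uses. For Hermitian $F$, let
\begin{equation}
\Gamma_h(F)=\Lambda_h^\dagger(F^2)-\Lambda_h^\dagger(F)^2 .
\end{equation}
Kadison's inequality~\cite{kadison} states that $\Psi(F)^2\le\Psi(F^2)$ for every unital positive map $\Psi$ and Hermitian $F$. In particular, $\Gamma_h(F)\ge0$.

\begin{lemma}\label{lm:budget}
Let $f$ be a real function on the leaves of a process, and put $F_h=\sum_{y\succ h}f(y)E_{y,h}$. Then
\begin{equation}
\sum_h\Tr[\rho_h\Gamma_h(F_h)]\le\E f^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $H_y=f(y)\Id$ at leaves and $H_h=\Lambda_h^\dagger(F_h)$ at internal nodes. Then $F_h=\sum_g\cM_g^\dagger(H_g)$, where $g$ runs over the children of $h$. The map $\bigoplus_gX_g\mapsto\sum_g\cM_g^\dagger(X_g)$ is unital and positive, so $F_h^2\le\sum_g\cM_g^\dagger(H_g^2)$. Therefore
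\[
\Tr[\rho_h\Gamma_h(F_h)]=\Tr[\Lambda_h(\rho_h)F_h^2]-\Tr[\rho_hH_h^2]\le\sum_g\Tr[\rho_gH_g^2]-\Tr[\rho_hH_h^2].
\]
The sum over $h$ telescopes. The leaves contribute $\E f^2$, and the roots contribute a nonpositive term.
\end{proof}

\subsection{Sample Complexity Lower Bound}

The argument has three steps. We bound the signal of one use in terms of $\Gamma$, sum over uses with Lemma~\ref{lm:budget}, and convert the result into a bound on $N$. In this subsection, $\Gamma(F)=\Lambda_\theta^\dagger(F^2)-\Lambda_\theta^\dagger(F)^2$ and $L=\min\{r,2d_*\}$.

\begin{lemma}\label{lm:oneuse}
Let all $\theta_a$ be positive. For every $\rho\ge0$ and all Hermitian $F_1,\dots,F_r$,
\begin{equation}
\sum_a\theta_a\Tr[F_a(\cU_a-\Lambda_\theta)(\rho)]\le(L\Tr\rho)^{1/2}\Big(\sum_a\theta_a\Tr[\rho\,\Gamma(F_a)]\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By the spectral decomposition and Cauchy--Schwarz, we may take $\rho=|\psi\rangle\langle\psi|$ with $\|\psi\|=1$. In $\C^r\otimes\C^d$, define the orthonormal vectors $z_a=e_a\otimes\psi$ and
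\[
\mathsf t(F)=\sum_b\sqrt{\theta_b}\;e_b\otimes\big(U_b^\dagger FU_b-\Lambda_\theta^\dagger(F)\big)\psi .
\]
Expanding gives
\begin{equation}\label{eq:t}
\|\mathsf t(F)\|^2=\Tr[\rho\,\Gamma(F)],\qquad
\langle z_a,\mathsf t(F)\rangle=\sqrt{\theta_a}\,\Tr[F(\cU_a-\Lambda_\theta)(\rho)].
\end{equation}

Let $Q$ project onto $\C^D\otimes\operatorname{supp}(\Tr_{\rm sys}\rho)$. It has rank at most $d_*$, fixes $\psi$, and commutes with every $U_b$. Hence $\mathsf t(QFQ)=(\Id\otimes Q)\mathsf t(F)$. Replacing each $F_a$ by $QF_aQ$ leaves the left side of the claim unchanged and does not increase the right side. We may thus work in the range of $Q$.

Every $\mathsf t(F)$ lies in $W_1+W_2$, where
\[
W_1=\Big\{\sum_b\sqrt{\theta_b}\,e_b\otimes U_b^\dagger YU_b\psi\Big\},\qquad
W_2=\Big\{\sum_b\sqrt{\theta_b}\,e_b\otimes\chi\Big\},
\]
with $Y$ ranging over complex matrices and $\chi$ over vectors. Let $\Pi_1$ and $\Pi$ be the orthogonal projections onto $W_1$ and $W_1+W_2$.

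Put $\sigma=\Lambda_\theta(\rho)$ and $\psi_a=U_a\psi\in\operatorname{supp}\sigma$. The element of $W_1$ defined by $Y$ has norm $\|Y\sigma^{1/2}\|_2$. Its inner product with $z_a$ has modulus
\[
\sqrt{\theta_a}\,|\langle\psi_a|Y|\psi_a\rangle|\le\sqrt{\theta_a}\,\|Y\sigma^{1/2}\|_2\,\|\sigma^{-1/2}\psi_a\|,
\]
where the inverse is taken on the support. It follows that
\[
\sum_a\|\Pi_1z_a\|^2\le\sum_a\theta_a\langle\psi_a|\sigma^{-1}|\psi_a\rangle=\operatorname{rank}\sigma\le d_* .
\]
The projection $\Pi-\Pi_1$ has rank at most $\dim W_2\le d_*$, so $\sum_a\|\Pi z_a\|^2\le2d_*$. The same sum is trivially at most $r$. By \eqref{eq:t}, the left side of the claim equals $\sum_a\langle\Pi z_a,\sqrt{\theta_a}\,\mathsf t(F_a)\rangle$, and Cauchy--Schwarz finishes the proof.
\end{proof}

The space $W_1$ accounts for the information in the output of a single use. The space $W_2$ accounts for all interference with other uses, and it has only $d_*$ dimensions however long the protocol runs.

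\begin{theorem}\label{th:trace}
For every family of unitaries, every protocol with $N$ uses, and every $\theta$ with positive entries,
\begin{equation}
\Tr I(\theta)\le\frac{N\min\{r,2d_*\}}{\min_a\theta_a}.
\end{equation}
In particular $\Tr I(u)\le2Nrd$.
\end{theorem}

\begin{proof}
Let $\ell_a(y)=\langle e_a-\theta,\nabla\log P_\theta(y)\rangle$, with $\ell_a(y)=0$ if $P_\theta(y)=0$. Let $F_h^a$ be the operators of Lemma~\ref{lm:budget} for $f=\ell_a$. Since $\Delta_{e_a-\theta}=\cU_a-\Lambda_\theta$, Eq.~\eqref{eq:grad} gives
\[
J:=\sum_a\theta_a\E\ell_a^2=\sum_h\sum_a\theta_a\Tr[F_h^a(\cU_a-\Lambda_\theta)(\rho_h)].
\]
Apply Lemma~\ref{lm:oneuse} at each $h$, then Cauchy--Schwarz over $h$, then Lemma~\ref{lm:budget} for each $a$. This gives $J\le(LN)^{1/2}J^{1/2}$, so $J\le LN$. The gradient $\nabla\log P_\theta$ is the projection of $(\ell_a)_a$ onto $\cV$. Hence $\Tr I(\theta)\le\sum_a\E\ell_a^2\le J/\min_a\theta_a$.
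\end{proof}

For one round of $k$ concatenated uses, Theorem~\ref{th:trace} gives $2krd$, where~\cite{tujiang} has $k^2rd$. It also holds on all of $\Theta_0$, which lets us work at finite accuracy.

\begin{lemma}\label{lm:vt}
Suppose that, for every $N$, every protocol with $N$ uses satisfies $\Tr I(\theta)\le NT$ on $\Theta_0$. Then, for $\varepsilon\le1/(16\sqrt r)$ and $\eta\le1/6000$,
\begin{equation}
N_2(\varepsilon)\ge\frac{r^2}{18\,T\varepsilon^2},\qquad N_1(\eta)\ge\frac{c\,r^3}{T\eta^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $q=\lfloor r/2\rfloor\ge r/3$ and $v_j=(e_{2j-1}-e_{2j})/\sqrt2$ for $j\le q$. For $\tau\le1/(2r)$ and $x\in[-\tau,\tau]^q$, the vector $\theta=u+\sum_jx_jv_j$ lies in $\Theta_0$. Draw the $x_j$ independently with density $\tau^{-1}\cos^2(\pi x_j/2\tau)$, which has Fisher information $\pi^2/\tau^2$. The van Trees inequality~\cite{gilllevit} gives, for every estimator $\hat x$ based on $N$ uses,
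\begin{equation}\label{eq:vt}
\E\|\hat x-x\|^2\ge\frac{q^2}{NT+\pi^2q/\tau^2}.
\end{equation}
Given $\hat\theta$, let $\hat x_j$ be $\langle v_j,\hat\theta-u\rangle$ clipped to $[-\tau,\tau]$. The error of $\hat x$ is at most that of $\hat\theta$, in both the Euclidean and the $\ell_1$ norm.

For the first claim take $\tau=1/(2r)$. The assumption on $\varepsilon$ gives $4\pi^2r^2q\le q^2/(2\varepsilon^2)$. So \eqref{eq:vt} yields $NT\ge q^2/(2\varepsilon^2)\ge r^2/(18\varepsilon^2)$.

For the second claim, repeat the protocol a constant number $k_0$ of times, so that with probability at least $0.999$ more than half of the estimates have $\ell_1$ error at most $\eta$. Output an estimate that is within $2\eta$ of more than half of the estimates, if there is one. On that event its error is at most $3\eta$. With $\tau=1000\eta/q\le1/(2r)$ we obtain
\[
\E\|\hat x-x\|^2\le2\tau\cdot3\eta+\frac{4q\tau^2}{1000}=\frac{q\tau^2}{100}.
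\]
Now \eqref{eq:vt}, applied to $k_0N$ uses, gives $k_0NT\ge(100-\pi^2)q/\tau^2\ge c\,r^3/\eta^2$.
\end{proof}

\begin{theorem}\label{th:lower}
For every family of $r$ unitaries, every ancilla dimension, and all $\varepsilon\le1/(16\sqrt r)$ and $\eta\le1/6000$,
\begin{equation}
N_2(\varepsilon)\ge\frac1{72\,\varepsilon^2}\max\Big\{1,\frac r{d_*}\Big\},\qquad
N_1(\eta)\ge\frac{c\,r}{\eta^2}\max\Big\{1,\frac r{d_*}\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{th:trace}, Lemma~\ref{lm:vt} applies with $T=2r\min\{r,2d_*\}$.
\end{proof}

To see that the bound is sharp, we randomize the stabilizer measurement of~\cite{czsj}.

\begin{proposition}\label{pr:pauli}
Let $D=2^n$ and $A=2^m$ with $m\le n$, and let the $U_a$ be Pauli operators that are distinct up to phase. Then $N_2(\varepsilon)\le\lceil4(1+r/d)/\varepsilon^2\rceil$.
\end{proposition}

\begin{proof}
Identify Pauli operators with elements of $\mathbb F_2^{2n}$. Prepare $m$ Bell pairs between system and ancilla, with the other system qubits in $|0\rangle$. After the channel, measure the pairs in the Bell basis and the other qubits in the computational basis. This reveals the applied label modulo a fixed subspace of dimension $n-m$.

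Conjugate the channel by a uniformly random Clifford unitary. The Clifford group acts transitively on nonzero labels, so any given wrong label lies in the revealed coset with probability $p=(2^{n-m}-1)/(4^n-1)\le1/d\le1/2$. Hence $Z_a=(\mathbf 1[a\text{ is in the coset}]-p)/(1-p)$ has mean $\theta_a$, and
\[
\sum_a\operatorname{Var}Z_a\le\frac{1+rp}{(1-p)^2}\le4\Big(1+\frac rd\Big).
\]
Averaging independent rounds proves the claim.
\end{proof}

\subsection{Learning Random Mixed Unitary Channels}

Now let $U_1,\dots,U_r$ be independent and Haar-random. The learner knows them and may tailor the protocol to them. We first collect their typical properties, then bound the Fisher information, and finally give a matching algorithm.

We use three published results. The subexponential norm of a real random variable is $\|Z\|_{\rm se}=\inf\{t>0:\E e^{|Z|/t}\le2\}$.

\begin{itemize}
\item[(F1)] \emph{Concentration}~\cite{meckes}. If a real function $\varphi$ of independent Haar unitaries on $\C^D$ is $\lambda$-Lipschitz for the metric $(\sum_a\|U_a-U_a'\|_2^2)^{1/2}$, then $\Pr(|\varphi-\E\varphi|\ge t)\le2e^{-cDt^2/\lambda^2}$.

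\item[(F2)] \emph{Quadratic forms}~\cite[Theorem~2.3]{adamczak}. Let $X$ be a centered real random vector with $\Pr(|\varphi(X)-\E\varphi(X)|\ge t)\le2e^{-t^2/K^2}$ for all convex $1$-Lipschitz $\varphi$. Then $\|X^\top MX-\E X^\top MX\|_{\rm se}\le CK^2\|M\|_2$ for every real matrix $M$.

\item[(F3)] \emph{Independent columns}~\cite[Theorem~3.3 of the arXiv version]{alpt}. Let $Z_1,\dots,Z_k$, with $k\le\nu$, be independent centered vectors of length $\sqrt\nu$ in $\R^\nu$. Suppose $\|\langle Z_a,z\rangle\|_{\rm se}\le K$ for all unit $z$, where $K\ge1$. With probability at least $1-Ce^{-c\sqrt k}$, every unit $v\in\R^k$ satisfies
\[
\Big|\frac1\nu\Big\|\sum_av_aZ_a\Big\|^2-1\Big|\le CK^2\sqrt{k/\nu}\,\ln\big(e\sqrt{\nu/k}\big).
\]
\end{itemize}

\begin{lemma}\label{lm:gram}
There are universal constants $c_0>0$ and $D_0$ such that the following holds for $D\ge D_0$. Let $\phi\in\C^D\otimes\C^s$ and $\phi'\in\C^D\otimes\C^{s'}$ be maximally entangled unit vectors of Schmidt ranks $s,s'\le D$. Put $\nu=D^2ss'$, $Y=|\phi\rangle\langle\phi'|$, and $X_a=U_aYU_a^\dagger-\E_U[UYU^\dagger]$. If $r\le c_0\nu$, then with probability at least $1-Ce^{-c\sqrt\nu}$,
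\begin{equation}
\tfrac12\|v\|^2\le\Big\|\sum_av_aX_a\Big\|_2^2\le2\|v\|^2\qquad\text{for all }v\in\R^r.
\end{equation}
\end{lemma}

\begin{proof}
The mean $\frac{\Id}D\otimes\Tr_{\rm sys}Y$ is fixed by every $U_a$, and it is an orthogonal projection of $Y$. Hence $\|X_a\|_2^2=1-\|\Tr_{\rm sys}Y\|_2^2/D$ is deterministic and lies in $[1-1/D,1]$.

View $X_a$ as a centered vector in $\R^{2\nu}$. Its inner product with a matrix $W$ with $\|W\|_2=1$ is $\operatorname{Re}\langle U_a\phi'|W^\dagger|U_a\phi\rangle$ minus the mean of this quantity. The linear maps $U\mapsto U\phi$ and $U\mapsto U\phi'$ have norms $s^{-1/2}$ and $s'^{-1/2}$ with respect to $\|U\|_2$. So the inner product is a centered real quadratic form in $\sqrt D\,U_a$, whose matrix has Hilbert--Schmidt norm at most $\sqrt{2/\nu}$. By (F1) and (F2), its subexponential norm is at most $C/\sqrt\nu$.

Thus (F3) applies in $\R^{2\nu}$ to the vectors $\sqrt{2\nu}\,X_a/\|X_a\|_2$, with a universal $K$. Take $k=\lfloor c_0\nu\rfloor$, with $c_0$ so small that the right side in (F3) is at most $1/4$. This proves the claim for $r=k$. Smaller $r$ follows by setting coordinates of $v$ to zero.
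\end{proof}

For $s\le D$, define the real $r\times r$ matrix
\begin{equation}
G^{(s)}_{ab}=|\langle\Phi_s|U_a^\dagger U_b|\Phi_s\rangle|^2-\frac1{Ds}.
\end{equation}

\begin{lemma}\label{lm:typical}
Let $D\ge D_0$, $A\le D$ and $r\le c_0D^4$. There is a universal $C_1$ such that, with probability at least $1-Ce^{-cD}$, the following statements hold.
\begin{itemize}
\item[(a)] For all $E,\rho\ge0$ on $\C^d$,
\[
\|w(E,\rho)\|^2\le C(r+d^2)\,\Tr[E\cD(\rho)]^2,\qquad
\sum_aw_a(E,\rho)\le C(r+d)\Tr[E\cD(\rho)].
\]
\item[(b)] If $r\ge C_1d$, then $\sum_aw_a(E,\rho)\ge\frac r4\Tr[E\cD(\rho)]$ for all $E,\rho\ge0$ on $\C^d$.
\item[(c)] For all $v\in\cV$ and all unit $x\in\C^D$,
\[
\Big\|\sum_av_a|\Omega_a\rangle\langle U_ax|\Big\|_2^2\le C\Big(1+\frac r{D^3}\Big)\|v\|^2 .
\]
\item[(d)] For $s\in\{A,D\}$, if $r\le c_0D^2s^2$ then $G^{(s)}\ge\frac12\Id$.
\end{itemize}
\end{lemma}

Part (b) is an ancilla-assisted form of the fact that $O(D)$ Haar unitaries randomize all states~\cite{aubrun}. The proof uses the standard net for low-rank matrices~\cite{candesplan}.

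\begin{proof}
\emph{(a) and (b).} By bilinearity and the triangle inequality, it suffices to treat $E=|\phi\rangle\langle\phi|$ and $\rho=|\psi\rangle\langle\psi|$. The matrix $M=\Tr_{\rm anc}|\psi\rangle\langle\phi|$ has rank at most $A$. With $\xi_a(M)=\sqrt D\,\Tr(U_aM)$, we have
\[
w_a(E,\rho)=|\xi_a(M)|^2/D,\qquad \Tr[E\cD(\rho)]=\|M\|_2^2/D .
\]
Let $\mathcal S$ be the set of $M$ of rank at most $A$ with $\|M\|_2=1$. It suffices to show that, on $\mathcal S$,
\begin{equation}\label{eq:xi}
\|\xi(M)\|_{\ell_4}\le C(r^{1/4}+\sqrt d),\qquad
\tfrac89\sqrt r-C\sqrt d\le\|\xi(M)\|_{\ell_2}\le C(\sqrt r+\sqrt d).
\end{equation}

Fix $M\in\mathcal S$ and $p\in\{2,4\}$. The function $\|\xi(M)\|_{\ell_p}$ is $\sqrt D$-Lipschitz in the unitaries. By (F1), it deviates from its mean by $t$ with probability at most $2e^{-ct^2}$. Each $\xi_a$ is centered with $\E|\xi_a|^2=1$, and (F1) gives $\E|\xi_a|^4\le C$. Hence $\E\|\xi\|_{\ell_4}\le Cr^{1/4}$. Since $\|\xi\|_{\ell_2}$ has second moment $r$ and bounded variance, also $|\E\|\xi\|_{\ell_2}-\sqrt r|\le C$.

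Each $M\in\mathcal S$ factors as $XY^\dagger$, where $X,Y$ are $D\times A$ matrices with $\|X\|_{\rm op}\le1$ and $\|Y\|_2\le1$. Covering these two balls, each of real dimension $2d$, gives a $\frac1{20}$-net $\mathcal N\subset\mathcal S$ of size $e^{Cd}$. By a union bound, with probability at least $1-e^{-d}$, both norms are within $C\sqrt d$ of their means at all points of $\mathcal N$.

If $M_0\in\mathcal N$ is nearest to $M\in\mathcal S$, then $M-M_0$ is a sum of two matrices of rank at most $A$, each of norm at most $\frac1{20}$. So $\|\xi(M)-\xi(M_0)\|_{\ell_p}\le\frac1{10}\sup_{\mathcal S}\|\xi\|_{\ell_p}$. For both norms this gives $\sup_{\mathcal S}\le\frac{10}9\max_{\mathcal N}$ and $\inf_{\mathcal S}\ge\min_{\mathcal N}-\frac19\max_{\mathcal N}$, which proves \eqref{eq:xi}.

\emph{(c).} Fix $x$. Split the indices into at most $C(1+r/D^3)$ groups of size at most $c_0D^3$. Apply Lemma~\ref{lm:gram} to each group, with $\phi=\Phi_D$ and $\phi'=x$, so that $\nu=D^3$. The subtracted means cancel in the full sum because $\sum_av_a=0$. Cauchy--Schwarz over the groups gives the claim for this $x$, except with probability $CDe^{-cD^{3/2}}$. Take a union bound over a $\frac12$-net of the unit sphere of size $5^{2D}$. The operator in (c) is conjugate-linear in $x$, so passing from the net to the sphere at most doubles its norm.

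\emph{(d).} For $\phi=\phi'=\Phi_s$, the Gram matrix of the $X_a$ in Lemma~\ref{lm:gram} is $G^{(s)}$.
\end{proof}

From now on we fix unitaries that satisfy (a)--(d). Let $\beta=C(r+d^2)$ be the coefficient in the first inequality of (a). Let $\gamma=C(D^2+r/D)$ be $D^2$ times the coefficient in (c). The next lemma bounds the signal in any one direction, at a use that erases the system.

\begin{lemma}\label{lm:direction}
For all $\rho\ge0$, Hermitian $F$, and unit $v\in\cV$,
\begin{equation}
|\Tr[F\Delta_v(\rho)]|^2\le\gamma\,\Tr\rho\;\Tr\big[\rho\,\big(\cD(F^2)-\cD(F)^2\big)\big].
\end{equation}
\end{lemma}

\begin{proof}
By Cauchy--Schwarz we may take $\rho=|\psi\rangle\langle\psi|$ with $\|\psi\|=1$. Put $F_0=F-\cD(F)$. The operator $\cD(F)$ commutes with all unitaries on the system. Hence $\Tr[F\Delta_v(\rho)]=\Tr[F_0\Delta_v(\rho)]$ and $\cD(F^2)-\cD(F)^2=\cD(F_0^2)$.

Write $\psi=B\Phi_D$, where $B=\Id\otimes B_0$ and $B_0:\C^D\to\C^A$ has $\|B_0\|_2^2=D$. With $J_v=\sum_av_a|\Omega_a\rangle\langle\Omega_a|$, we have $\Delta_v(\rho)=BJ_vB^\dagger$ and $\cD(\rho)=BB^\dagger/D^2$. Therefore
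\[
|\Tr[F_0\Delta_v(\rho)]|^2\le\|F_0B\|_2^2\,\|J_vB^\dagger\|_2^2=D^2\Tr[\rho\,\cD(F_0^2)]\,\|J_vB^\dagger\|_2^2 .
\]
For $z\in\C^D$ we have $J_v(\Id\otimes|z\rangle)=D^{-1/2}\sum_av_a|\Omega_a\rangle\langle U_a\bar z|$. By (c), this operator has squared Hilbert--Schmidt norm at most $\gamma\|z\|^2/D^3$. Summing over the columns $z$ of $B_0^\dagger$ gives $\|J_vB^\dagger\|_2^2\le\gamma/D^2$.
\end{proof}

We can now prove the central estimate. It improves on Theorem~\ref{th:trace} as soon as $r$ is large compared with $d$.

\begin{theorem}\label{th:random}
Suppose that (a)--(c) hold and $r\ge C_1d$. For every protocol with $N$ uses and every $\theta\in\Theta_0$,
\begin{equation}
\Tr I(\theta)\le16N(\beta+A^2\gamma)\le CN\Big(r+d^2+\frac{rA^2}D\Big).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: revealing erasures.} Put $\kappa=1/8$. Since $\theta_a\ge1/(2r)$, property (b) gives $\Tr[E\Lambda_\theta(\rho)]\ge\kappa\Tr[E\cD(\rho)]$ for all $E,\rho\ge0$ on $\C^d$. Thus
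\[
\Lambda_\theta=\kappa\cD+(1-\kappa)\mathcal R,
\]
where $\mathcal R$ is a positive trace-preserving map on $d\times d$ matrices. It need not be completely positive, and Definition~\ref{def:process} does not require this.

Define a new process as follows. Before each use, toss a coin with heads probability $\kappa$ and record the result in the node. Apply $\cD$ on heads and $\mathcal R$ on tails. The instruments are those of the protocol and ignore the coins. In the rest of the proof, $h$, $y$, $\rho_h$, $E_{y,h}$ and $P$ refer to this process. Call an internal node \emph{erasing} if it applies $\cD$, and let $\mathcal E$ be the set of such nodes. Then $\sum_{h\in\mathcal E}\Tr\rho_h=\kappa N$.

Let $y_0$ be a transcript of the protocol, and write $y\mapsto y_0$ if deleting the coins from $y$ gives $y_0$. Expand every $\Lambda_\theta$ in \eqref{eq:P} and \eqref{eq:grad}, and assign the differentiated use to heads. This gives
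\begin{equation}\label{eq:lift}
P_\theta(y_0)=\sum_{y\mapsto y_0}P(y),\qquad
\nabla P_\theta(y_0)=\frac1\kappa\sum_{y\mapsto y_0}\ \sum_{h\in\mathcal E,\,h\prec y}\delta(E_{y,h},\rho_h).
\end{equation}
For erasing $h\prec y$ we have $P(y)=\Tr[E_{y,h}\cD(\rho_h)]$, so (a) gives
\begin{equation}\label{eq:point}
\|\delta(E_{y,h},\rho_h)\|\le\sqrt\beta\,P(y).
\end{equation}
In particular, leaves with $P(y)=0$ contribute nothing. Define
\[
S_h(y)=\frac{\delta(E_{y,h},\rho_h)}{\kappa P(y)},\qquad S(y)=\sum_{h\in\mathcal E,\,h\prec y}S_h(y),
\]
with $S_h(y)=0$ if $P(y)=0$. By \eqref{eq:lift}, $\nabla\log P_\theta(y_0)=\E[S\mid y_0]$. Jensen's inequality gives $\Tr I(\theta)\le\E\|S\|^2$.

\emph{Step 2: the stored directions.} By induction on depth, we attach to each erasing node $h$ the subspace
\begin{equation}\label{eq:V}
V_h=\operatorname{span}\Big\{\sum_{g\in\mathcal E,\,g\prec h}(\Id-\Pi_g)\,\delta(E_{y,g},\rho_g)\ :\ y\succ h\text{ a leaf}\Big\}\subset\cV,
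\end{equation}
and the orthogonal projection $\Pi_h$ onto it. We claim that $\dim V_h\le A^2$.

For $g\prec h\prec y$, the operator $E_{y,g}$ is obtained from $\cD(E_{y,h})$ by the adjoints of the maps strictly between $\Lambda_g$ and $\Lambda_h$. These maps do not depend on $y$. So the vector in \eqref{eq:V} is the image of $\cD(E_{y,h})$ under a real linear map that depends only on $h$. The operator $\cD(E_{y,h})$ is Hermitian and acts trivially on the system, so it lies in a real space of dimension $A^2$. This proves the claim.

Split $S=S^\perp+S^\parallel$, where
\[
S^\perp(y)=\sum_{h\in\mathcal E,\,h\prec y}(\Id-\Pi_h)S_h(y),\qquad
S^\parallel(y)=\sum_{h\in\mathcal E,\,h\prec y}\Pi_hS_h(y).
\]

\emph{Step 3: the orthogonal part.} Fix a leaf $y$. By \eqref{eq:V}, the sum of the terms of $S^\perp(y)$ that precede $h$ lies in $V_h$. The term at $h$ is orthogonal to $V_h$. Pythagoras' theorem and \eqref{eq:point} therefore give
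\[
\|S^\perp(y)\|^2=\sum_{h\in\mathcal E,\,h\prec y}\|(\Id-\Pi_h)S_h(y)\|^2\le\frac\beta{\kappa^2}\,\#\{h\in\mathcal E:h\prec y\}.
\]
The expected number of erasing nodes on the path is $\kappa N$, so $\E\|S^\perp\|^2\le N\beta/\kappa$.

\emph{Step 4: the stored part.} For $v\in\cV$, let $F_h^v$ be the operators of Lemma~\ref{lm:budget} for the function $f=\langle v,S^\parallel\rangle$. They are linear in $v$. Let $\mathcal B_h$ be an orthonormal basis of $V_h$. Expanding one factor of $S^\parallel$ gives
\[
\E\|S^\parallel\|^2=\frac1\kappa\sum_{h\in\mathcal E}\sum_{v\in\mathcal B_h}\Tr[F_h^v\Delta_v(\rho_h)].
\]
By Lemma~\ref{lm:direction}, Cauchy--Schwarz, and $|\mathcal B_h|\le A^2$,
\[
\E\|S^\parallel\|^2\le\frac1\kappa\,(\gamma A^2\kappa N)^{1/2}\Big(\sum_{h\in\mathcal E}\sum_{v\in\mathcal B_h}\Tr[\rho_h\Gamma_h(F_h^v)]\Big)^{1/2}.
\]
At every internal node, $v\mapsto\Tr[\rho_h\Gamma_h(F_h^v)]$ is a positive semidefinite quadratic form on $\cV$. Its sum over $\mathcal B_h$ is at most its sum over one fixed orthonormal basis of $\cV$. Applying Lemma~\ref{lm:budget} to each vector of that basis bounds the double sum by $\E\|S^\parallel\|^2$. Hence $\E\|S^\parallel\|^2\le NA^2\gamma/\kappa$.

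Finally, $\E\|S\|^2\le2\E\|S^\perp\|^2+2\E\|S^\parallel\|^2\le16N(\beta+A^2\gamma)$, and $A^2\gamma=C(d^2+rA^2/D)$.
\end{proof}

The matching algorithm is nonadaptive and measures after every use. For moderate rank, it follows~\cite{tujiang} in measuring along the possible output states and inverting a linear system. We rescale those states by a scalar instead of using the pretty good measurement.

For large rank, it uses random inputs and measurements with linear inversion, in the manner of classical shadows~\cite{hkp}. Fix a finitely supported distribution $\mu$ on unit vectors of $\C^D$ with
\[
\E_\mu\,|\phi\rangle\langle\phi|^{\otimes2}=\frac{\Id+\mathrm{SWAP}}{D(D+1)}.
\]
Such a distribution exists by Carath\'eodory's theorem.

\begin{algorithm}[H]
\caption{Linear estimator for a random mixed unitary channel}
\label{alg}
\begin{algorithmic}[1]
\Require The unitaries $U_1,\dots,U_r$, the ancilla dimension $A\le D$, and $N$ uses of $\Lambda_\theta$.
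\State Put $\psi_a=U_a\Phi_A$ and $\lambda=\|\sum_a|\psi_a\rangle\langle\psi_a|\|_{\rm op}$.
\For{$t=1$ \textbf{to} $N$}
  \If{$r\le c_0d^2$}
    \State Apply the channel to $\Phi_A$.
    \State Measure the POVM with effects $|\psi_a\rangle\langle\psi_a|/\lambda$ and one completing effect.
    \State Let $z=e_a$ on outcome $a$, and $z=0$ on the completing outcome.
    \State $Z_t\gets(G^{(A)})^{-1}(\lambda z-\mathbf 1/d)$.
  \Else
    \State Draw $\psi\sim\mu$ and apply the channel to it, without an ancilla.
    \State Measure the POVM $\{D\mu(\phi)|\phi\rangle\langle\phi|\}_\phi$ and put $\omega_a=D|\langle\phi|U_a|\psi\rangle|^2$.
    \State $Z_t\gets(1+1/D)^2\,(G^{(D)})^{-1}(\omega-\mathbf 1)$.
  \EndIf
\EndFor
\State \Return $\hat\theta=N^{-1}\sum_tZ_t$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lm:alg}
Suppose that (a) and (d) hold and $r\le c_0D^4$. For every probability vector $\theta$, Algorithm~\ref{alg} is unbiased and
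\begin{equation}
\E\|\hat\theta-\theta\|^2\le\frac CN\Big(1+\frac{r^2}{r+d^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The $Z_t$ are independent and identically distributed, so it suffices to treat $N=1$.

Let $r\le c_0d^2$. Outcome $a$ has probability $\lambda^{-1}\sum_b\theta_b|\langle\psi_a|\psi_b\rangle|^2$. Hence $\E[\lambda z]=G^{(A)}\theta+\mathbf 1/d$ and $\E Z_1=\theta$. By (d) and $\|z\|\le1$, we get $\E\|Z_1-\theta\|^2\le4\lambda^2$. Since $\cD(|\Phi_A\rangle\langle\Phi_A|)=\Id/d$, the second inequality of (a) gives $\lambda\le C(1+r/d)$. This proves the claim in the first case.

Let $r>c_0d^2$. The pair $(\psi,\phi)$ occurs with probability $\mu(\psi)\mu(\phi)\sum_b\theta_b\omega_b$. Under the product measure $\mu\otimes\mu$, we have $\E_{\mu\otimes\mu}\,\omega_b=1$. Averaging first over $\phi$ and then over $\psi$ gives
\[
\E_{\mu\otimes\mu}[\omega_a\omega_b]=\frac D{D+1}\Big(1+\frac{D+|\Tr U_a^\dagger U_b|^2}{D(D+1)}\Big)=1+\frac{D^2}{(D+1)^2}\,G^{(D)}_{ab}.
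\]
Thus $\E Z_1=\theta$. The first inequality of (a), applied to product vectors, gives $\|\omega\|^2\le C(r+d^2)\le Cr$ for every outcome. By (d), $\|Z_1\|^2\le Cr$. This proves the claim in the second case.
\end{proof}

\begin{theorem}\label{th:main}
Let $D\ge D_0$, $1\le A\le D$ and $2\le r\le c_0D^4$, and let $U_1,\dots,U_r$ be independent Haar-random unitaries. With probability at least $1-Ce^{-cD}$, for all $\varepsilon\le1/(16\sqrt r)$,
\begin{equation}\label{eq:main}
\frac c{\varepsilon^2}\Big(1+\frac{r^2}{r+d^2+rA^2/D}\Big)\le N_2(\varepsilon)\le\frac C{\varepsilon^2}\Big(1+\frac{r^2}{r+d^2}\Big).
\end{equation}
For $\eta\le1/6000$, the same bounds hold for $N_1(\eta)$ with $r/\eta^2$ in place of $1/\varepsilon^2$. In particular, if $r\le D^3$ or $A\le\sqrt D$, then
\begin{equation}\label{eq:tight}
N_2(\varepsilon)=\Theta\Big(\Big(1+\frac{r^2}{r+d^2}\Big)\frac1{\varepsilon^2}\Big),\qquad
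N_1(\eta)=\Theta\Big(\Big(1+\frac{r^2}{r+d^2}\Big)\frac r{\eta^2}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Work on the event of Lemma~\ref{lm:typical}. Lemma~\ref{lm:alg} gives the upper bound on $N_2$. Markov's inequality and $\|v\|_1^2\le r\|v\|^2$ give $N_1(\eta)\le N_2(\eta/\sqrt{3r})$, and hence the upper bound on $N_1$.

Theorem~\ref{th:lower} gives $N_2(\varepsilon)\ge c/\varepsilon^2$ and $N_1(\eta)\ge cr/\eta^2$. If $r<C_1d$, this is already the claimed lower bound. If $r\ge C_1d$, Theorem~\ref{th:random} and Lemma~\ref{lm:vt} supply the remaining term.

Finally, $rA^2/D\le d^2$ when $r\le D^3$, and $rA^2/D\le r$ when $A\le\sqrt D$.
\end{proof}

Two extensions follow directly. First, if $r\le D^2$, then \eqref{eq:tight} also holds for $A>D$. The upper bound for $A=D$ is then $O(1/\varepsilon^2)$, and Theorem~\ref{th:lower} matches it.

Second, consider adaptive protocols that measure and prepare afresh after each use, so that $\cM_g(X)=\Tr(M_gX)\sigma_g$ for effects $M_g$ and states $\sigma_g$. All vectors in \eqref{eq:V} are then proportional, so $\dim V_h\le1$. This class is closed under repetition and contains Algorithm~\ref{alg}. For it, \eqref{eq:tight} therefore holds for all $A\le D$ and $r\le c_0D^4$.

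\section{Conclusions}

Concatenation, adaptivity and mid-circuit measurement cannot make up for a small ancilla. Every mixture of $r$ unitaries costs $\Omega(r/(d\varepsilon^2))$ uses, and Pauli mixtures attain this bound. Random mixtures follow the different law \eqref{eq:intro2}. Within the range of \eqref{eq:tight}, the resources just listed improve on Algorithm~\ref{alg} by at most a constant factor.

\textit{Practical directions.} For a random noise model, an ancilla gives no advantage in order while $d^2\le r$. Beyond that point, each further qubit reduces the cost by a factor of four, up to overall constants, until $d$ reaches $r$ or $D^2$. For a Pauli model the factor is two. Random models of rank at most $D^2$ are thus as easy as Pauli models when the ancilla is large enough, and their overhead is the square of the Pauli overhead when it is not.

\textit{Theoretical directions.} Three regimes are not settled here. When both $r>D^3$ and $\sqrt D<A\le D$, the two sides of \eqref{eq:main} differ by a factor of order $\min\{r/D^3,A^2/D\}$. When $A>D$ and $r\gg D^2$, the ancilla permits joint measurements of several Choi states, and we have no upper bound that matches Theorem~\ref{th:lower}. We also do not treat mean-square errors much larger than $1/r$, where sparsity should matter.

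\textit{Outlook.} Theorem~\ref{th:random} uses randomness only through properties (a)--(c). Verifying them for shallow circuits or other explicit ensembles would carry the same lower bound over to those noise models.

\end{document}
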